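\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bad}{\mathcal{B}}

\title{Phylogenetic mixtures:\\ Reconstruction from logarithmically many sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel and Roch showed that a mixture of phylogenies on $n$ leaves, labeled independently at random, can be reconstructed from polynomially many sites. We show that below the Kesten--Stigum bound $O(\log n)$ sites suffice, which is optimal. Random labeling is not needed: it is enough that the trees be a constant number of rearrangements apart. The result holds for every reversible rate matrix and for continuous branch lengths. Under the usual discretization of branch lengths, the reconstruction takes polynomial time.
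\end{abstract}

\section{Introduction}

In phylogenetic reconstruction one observes aligned sequences of length $k$ from $n$ species. Each site evolves independently along a binary tree according to a Markov model, and the goal is to recover the tree. Lateral transfer and incomplete lineage sorting cause different sites to follow different trees, which leads to the following problem.
\begin{itemize}
\item \emph{Tree reconstruction: Mixed case.} Each site is generated on one of $\Theta$ unknown trees, chosen at random and not revealed. Recover all $\Theta$ topologies.
\end{itemize}
Mossel and Roch \cite{MR12} solved this problem for bounded branch lengths with $k=n^{O(1)}$, assuming that the leaves of each tree are labeled independently and uniformly at random. Such trees are of order $n$ rearrangements apart. Mixtures of similar trees were left open in \cite{MR12}. Moreover, a single tree with short branches requires only $O(\log n)$ sites.

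Here we show that, for short branches, $O(\log n)$ sites also suffice for a mixture, as soon as its trees are a constant number of rearrangements apart. The trees may agree on almost everything, and their differences may lie arbitrarily far from the leaves. For arbitrary bounded branch lengths, we show that in the setting of \cite{MR12} a mixture requires only a constant factor more sites than a single tree.

\subsection{Related work}

Some separation is necessary, because mixtures with different topologies can have the same distribution \cite{MS07,SV07}. Generic identifiability is known for two-tree group-based mixtures \cite{APRS11} and for trees sharing a common substructure \cite{RS12,KS25}. These results give no sequence-length bounds. The bounds of \cite{MR12}, and those of \cite{MR13} for rate variation on one topology, are polynomial in $n$.

For a single tree, logarithmic sequence length below the Kesten--Stigum bound was obtained in \cite{Mos04,DMR11,MHR13,Roc11}. Above that bound, polynomial length is necessary in the symmetric two-state model \cite{Mos04}. Continuous branch lengths cause difficulties \cite[Section 7.3]{DMR11}. Estimators that tolerate inexact lengths were built in \cite{MRS13}, using $O(\log^2n)$ sites.

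The closest work in technique is that of Roch and Sly \cite{RS17}. They distinguish two trees, for symmetric models with discretized lengths, by many tests on reconstructed states of matching subtrees. This idea, which extends \cite{SS06}, is also the basis of our tests. We combine it with the subtree and chain reductions of \cite{AS01}. Our linear estimators come from \cite{MP03}, their tail bound is a variant of \cite{PR11}, and the regeneration argument is adapted from \cite{MR12}. Enumerating subsets of a sample is a known device for learning mixtures \cite{ABM18}, and our acceptance rule resembles the resilience criterion of \cite{SCV18}.

\section{Definitions and results}

\subsection{Basic definitions}

\paragraph{Phylogenies.}
A \emph{topology} is an unrooted tree with leaf set $[n]$, $n\ge4$, whose internal vertices have degree three. A \emph{phylogeny} is a topology with edge lengths $w_e>0$. These define a path metric $d$. A \emph{step} is one edge, regardless of its length. We write $\Y_{f,g}$ for the set of phylogenies with all lengths in $[f,g]$, where $0<f\le g<\infty$. A \emph{cherry} is a pair of leaves with a common neighbor.

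Deleting an edge leaves two components, called \emph{clades}. A clade $A$ is rooted at the endpoint $\rho_A$ of the deleted edge, and $|A|$ is its number of leaves. There are fewer than $4n$ clades. A clade is \emph{common} to two topologies if it occurs in both as a rooted leaf-labeled tree.

\begin{definition}[Rearrangement distance]
An \emph{agreement forest} of $T$ and $T'$ is a partition of $[n]$ such that both trees induce the same topology on each block and, in each tree, the blocks span vertex-disjoint subtrees. Let $\Delta(T,T')$ be the least number of blocks, minus one.
\end{definition}

By \cite{AS01}, $\Delta$ is the tree bisection and reconnection metric, and it is within a factor two of the subtree prune and regraft metric. A tree has fewer than $2n^3$ neighbors in this metric, so a ball of radius $D$ contains at most $(2n^3)^D$ topologies.

\paragraph{GTR model.}
Fix a known rate matrix $Q$ on $[r]$ with positive off-diagonal entries, reversible with respect to $\pi$, and scaled so that its second eigenvalue is $-1$. A \emph{site} is generated by drawing the state of one vertex from $\pi$ and applying $e^{w_eQ}$ along each edge $e$ away from it. Only the states $s_a$ at the leaves are observed. The \emph{Kesten--Stigum bound} is $g^*=\frac12\log2$.

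Let $Qz=-z$ with $\sum_x\pi_xz_x^2=1$, and put $\sigma_v=z_{s_v}$. Then $\E\sigma_v=0$ and $\E[\sigma_v\mid s_u]=e^{-d(u,v)}\sigma_u$. With $\gamma=\min_{x,y}e^{fQ}(x,y)/\pi_y>0$, we have
\begin{equation}\label{eq:doeblin}
e^{wQ}(x,y)\ge\gamma\pi_y\qquad\text{for all }w\ge f.
\end{equation}

\paragraph{Mixed model.}
A \emph{$(\Theta,\nu)$-mixture} consists of $T_1,\dots,T_\Theta\in\Y_{f,g}$ and weights $\nu_\theta\ge\nu>0$ summing to one. Each of $k$ independent sites is generated on $T_\theta$ with probability $\nu_\theta$. We write $\E_\theta$ for expectation on $T_\theta$. The parameters $f,g,\Theta,\nu$ are known. Note that $\Theta\le1/\nu$.

\paragraph{Some notation.}
We write $\|X\|=(\E X^2)^{1/2}$. Unless stated otherwise, constants depend only on $Q,f,g$. The letters $c,C$ denote positive constants that may change from line to line. A \emph{linear statistic on a clade $A$} is a sum $X=\sum_{a\in A}c_a\sigma_a$ over its leaves with $c_a\ge0$. Its \emph{signal} is
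\[
b(X)=\E[X\sigma_{\rho_A}]=\sum_ac_ae^{-d(\rho_A,a)}\in[0,\|X\|].
\]
Given the states at $\rho_A$ and outside $A$, the mean of $X$ is $b(X)\sigma_{\rho_A}$. Hence, for linear statistics $X,X'$ on disjoint clades $A,B$,
\begin{equation}\label{eq:cov}
\E[XX']=b(X)\,b(X')\,e^{-d(\rho_A,\rho_B)}.
\end{equation}

\subsection{Main results}

\begin{theorem}[Tree reconstruction]\label{thm:main}
Fix $Q$ and $0<f\le g<g^*$. There are a constant $C$ and an estimator with the following property. Consider any $(\Theta,\nu)$-mixture on $n$ leaves, let $D=C\log(2/\nu)$, and suppose that
\[
k\ \ge\ C\,\frac{\Theta+\log(1/\nu)}{\nu}\,\log\frac n\nu .
\]
Then, with probability at least $1-1/n$:
\begin{enumerate}
\item[(1)] The estimator finds a list of topologies that contains those of $T_1,\dots,T_\Theta$, and each member of the list is within distance $D$ of some $T_\theta$.
\item[(2)] If $\Delta(T_\theta,T_{\theta'})>2D$ for all $\theta\ne\theta'$, it returns exactly the topologies of $T_1,\dots,T_\Theta$.
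\end{enumerate}
\end{theorem}

For fixed $\Theta$ and $\nu$, as in \cite{MR12}, the separation $2D$ is a constant and $k=O(\log n)$. The estimator searches over all topologies, but this search can be avoided.

\begin{theorem}[Polynomial time]\label{thm:time}
In Theorem~\ref{thm:main}, fix $\Theta$ and $\nu$, and suppose that all branch lengths are multiples of a fixed known $\eta>0$. Then (1) and (2) can be achieved in time polynomial in $n$, from $O(\log n)$ sites, with probability $1-o(1)$.
\end{theorem}

The orders $\log n$ and $\log(1/\nu)$ cannot be improved.

\begin{proposition}[Lower bounds]\label{prop:lower}
Fix $Q,f,g$.
\begin{enumerate}
\item[(1)] For $\nu\le1/2$ and large $n$, recovering every $(2,\nu)$-mixture with $\Delta(T_1,T_2)\ge n/4$ with probability $1/2$ requires $k\ge c\,\nu^{-1}\log n$.
\item[(2)] For arbitrarily small $\nu$ and all $n\ge C\log(1/\nu)$, there are two $(\Theta,\nu)$-mixtures, for some $\Theta$, with the same distribution and different sets of topologies, in each of which the trees are pairwise at distance at least $c\log(1/\nu)$.
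\end{enumerate}
\end{proposition}

By \cite{Mos04}, the hypothesis $g<g^*$ cannot be dropped either. For larger $g$ we reduce the mixed problem to the unmixed one.

\begin{theorem}[Arbitrary branch lengths]\label{thm:allg}
Fix $Q,f,g,\Theta,\nu$ and $\beta>0$. There are $c,C>0$, depending on these parameters, and an algorithm polynomial in $n$ and $k$ with the following property. If the trees are pairwise at distance at least $\beta n$ and $C\log n\le k\le e^{cn}$, then with probability $1-o(1)$ the algorithm partitions the last $\lfloor k/2\rfloor$ sites exactly according to their components.
\end{theorem}

Thus any single-tree method using $k_0=n^{O(1)}$ sites yields a method for these mixtures using $O(k_0+\log n)$ sites. This covers the setting of \cite{MR12}. Indeed, a binary tree has at most $3\cdot2^n$ automorphisms, so two independently labeled trees are within distance $n/4$ with probability at most $(2n^3)^{n/4}\,3\cdot2^n/n!=o(1)$.

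The proof also gives a form of the variational distance bounds of \cite{SS06,MR12,RS17} that needs no symmetry, discretization or random labeling.

\begin{corollary}[Tree distance]\label{cor:tv}
If $g<g^*$, the leaf distributions of $T,T'\in\Y_{f,g}$ are at total variation distance at least $1-Ce^{-c\Delta(T,T')}$.
\end{corollary}

\subsection{Proof overview}

With $O(\log n)$ sites there are only polynomially many subsets of sites. We can therefore try all of them, and the difficulty is to recognize the right ones.
\begin{itemize}
\item[] \emph{Step 1.} From $O(\log n)$ sites of one component, we build a linear estimator of the root state of each clade (Lemma~\ref{lem:probes}).
\item[] \emph{Step 2.} A \emph{proposal} consists of a topology, a set of sites used in Step 1, and a set $U$ of other sites. It is accepted if the covariances of the estimators on $U$ fit the topology and the sites of $U$ resemble each other.
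\item[] \emph{Step 3.} If the proposed topology is far from $T_\theta$, many disjoint pairs of common clades have the wrong covariance (Lemmas~\ref{lem:comb} and~\ref{lem:compare}). A single site from $T_\theta$ reveals this (Lemma~\ref{lem:conc}), so $U$ contains few such sites.
\item[] \emph{Step 4.} Under separation, the largest accepted sets nearly coincide with the components, which forces their topologies to be exact.
\end{itemize}
The analysis only involves clades of the true trees. This is why no union bound over topologies is needed.

\section{Main lemmas}

The results of this section hold for all $g$.

\subsection{Useful lemmas}

We use the Azuma--Hoeffding, Chernoff and Bernstein inequalities in their standard forms. We also use McDiarmid's inequality: if changing one of $N$ independent inputs changes $F$ by at most $a$, then $\P[|F-\E F|\ge u]\le2e^{-2u^2/(Na^2)}$.

\begin{lemma}[Linear statistics]\label{lem:subg}
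On any $T\in\Y_{f,g}$, every nonzero $X=\sum_ac_a\sigma_a$ satisfies $\P[|X|\ge u\|X\|]\le2e^{-cu^2}$. In particular $\E X^4\le C_4\|X\|^4$ for a constant $C_4\ge1$.
\end{lemma}

\begin{proof}
Root $T$ and list its vertices so that each follows its parent. Let $\xi_v=\sigma_v$ at the root, and let $\xi_v=\sigma_v-e^{-w_{uv}}\sigma_u$ if $v$ has parent $u$. These are martingale differences with $|\xi_v|\le2\max_x|z_x|$ and $\E\xi_v^2\ge1-e^{-2f}$. We have $X=\sum_v\beta_v\xi_v$ with deterministic $\beta_v$, so $\sum_v\beta_v^2\le\|X\|^2/(1-e^{-2f})$. Apply the Azuma--Hoeffding inequality.
\end{proof}

\subsection{Combinatorial properties}

\begin{lemma}[Contraction]\label{lem:contract}
If $T\ne T'$ are topologies, their maximal common clades partition $[n]$. Contracting each of these clades to its root gives two trees with at least four leaves, no common cherry, and distance at least $\Delta(T,T')$.
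\end{lemma}

\begin{proof}
Every leaf is a common clade. If two common clades $A,B$ meet and are not nested, then the clade complementary to $A$ is a subclade of $B$. It is then common too, which gives $T=T'$. So the maximal common clades are disjoint. The contracted trees differ, hence have at least four leaves. A common cherry would give a larger common clade. Finally, an agreement forest of the contracted trees expands to one of $T,T'$ with the same number of blocks.
\end{proof}

\begin{lemma}[Local agreement]\label{lem:comb}
For $0<f\le G$ there are $R,C_0$, depending only on $f,G$, such that the following holds. Let $T,T'\in\Y_{f,G}$ have the same leaves, metrics $d,d'$, and no common cherry. Let $\bad$ be a set of leaves, called bad. Suppose that
\begin{equation}\label{eq:local}
|d(x,y)-d'(x,y)|\le f/4\quad\text{whenever }x,y\notin\bad\text{ and }\min\{d(x,y),d'(x,y)\}\le R.
\end{equation}
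Then $\Delta(T,T')\le C_0|\bad|$.
\end{lemma}

\begin{proof}
Put $\lambda=\lceil4G/f\rceil$, $i=\lambda+8$ and $R=10(\lambda+i)G$. At most $3\cdot2^j$ vertices lie within $j$ steps of a given vertex. Let $\chi,\chi'$ be the numbers of cherries of $T,T'$. By symmetry assume $\chi\ge\chi'$.

\emph{There are few cherries.}
Let $V_j$ be the set of vertices of $T'$ at least $j$ steps from every leaf. The internal vertices of $T'$ form a tree with $\chi'$ leaves, whose vertices of degree three are those of $V_2$. Hence $|V_2|=\chi'-2$. For $j\ge2$, each vertex of $V_{j+1}$ has degree three in the forest induced on $V_j$. That forest has at least as many vertices of degree one, so $|V_j|\ge2|V_{j+1}|$. Thus $|V_i|\le4\cdot2^{-i}\chi'$.

Call a clade of $T'$ \emph{deep} if it has no leaf within $2i$ steps of its root. It then has $2^i$ vertices exactly $i$ steps below its root, all in $V_i$. A given vertex is $i$ steps below the root of at most $3\cdot2^i$ clades. So there are at most $3|V_i|\le12\cdot2^{-i}\chi'$ deep clades.

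Let $\{u,v\}$ be a cherry of $T$ such that $v\notin\bad$ and no bad leaf is within $\lambda+2i+1$ steps of $u$ in $T'$. This excludes at most $C|\bad|$ cherries. By \eqref{eq:local}, $d'(u,v)\le3G$, so the path from $u$ to $v$ in $T'$ has at most $\lambda$ steps. It has at least two internal vertices $p_1,p_2$, since $\{u,v\}$ is not a cherry of $T'$.

Suppose that neither of the clades hanging off this path at $p_1,p_2$ is deep. They then contain leaves $x_1,x_2$ within $\lambda+2i+1$ steps of $u$, which are not bad. We have
\[
|d'(x_1,u)-d'(x_1,v)-d'(x_2,u)+d'(x_2,v)|=2d'(p_1,p_2)\ge2f .
\]
The same expression vanishes for $d$, because $\{u,v\}$ is a cherry of $T$. This contradicts \eqref{eq:local}. So $u$ is within $\lambda+1$ steps of the root of a deep clade. Therefore
\[
\chi\le C|\bad|+3\cdot2^{\lambda+1}\cdot12\cdot2^{-i}\chi'\le C|\bad|+\chi/2,
\]
and $\chi'\le\chi\le C|\bad|$.

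\emph{The rest consists of common chains.}
Call a leaf $x$ \emph{regular} if, in both trees, every vertex within $\lambda+3$ steps of $x$ is either a leaf outside $\bad$ or an internal vertex adjacent to exactly one leaf. The two trees have $2\chi-2$ and $2\chi'-2$ internal vertices of other kinds. So the number $I$ of irregular leaves is at most $C|\bad|$.

Write $p(x)$ and $p'(x)$ for the neighbors of a leaf $x$ in $T$ and $T'$. Let $x,y$ be regular leaves with $p(x),p(y)$ adjacent. We claim that $p'(x),p'(y)$ are adjacent.

By \eqref{eq:local}, $x$ and $y$ are within $\lambda$ steps in $T'$, and there they lie on a caterpillar by regularity. If the claim fails, this caterpillar has leaves $x_0,x,v,y,y_0$ in that order, none bad and all pairwise within $\lambda+2$ steps. So $T'$ displays the quartets $x_0x|vy$ and $xv|yy_0$. In the four-point condition, the smallest sum is smaller than the others by at least $2f$. By \eqref{eq:local}, $T$ therefore displays the same quartets. The first says that the path from $v$ to $y$ in $T$ avoids $p(x)$. The second says that the path from $v$ to $x$ avoids $p(y)$. One of these fails, according to the side of the edge $p(x)p(y)$ on which $v$ lies. This proves the claim, and the converse follows by the same argument.

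Join two regular leaves when their neighbors are adjacent. The resulting graph is the same for both trees and is a union of paths. Each path ends next to an irregular leaf, so there are at most $2I$ paths. Each path spans the same caterpillar in both trees, and these caterpillars are vertex-disjoint. Together with the irregular leaves as singletons, the paths form an agreement forest with at most $3I$ blocks.
\end{proof}

\subsection{Large-tree concentration}

\begin{lemma}[Concentration on disjoint clades]\label{lem:conc}
For each $\eps>0$ there is $c=c(\eps,Q,f)>0$ such that the following holds. Let $T\in\Y_{f,g}$. Let $F$ be a sum of at most $J$ terms with values in $[-1,1]$, each a function of the leaf states in one or two clades. Suppose that all these clades are pairwise disjoint. Then
\[
\P[|F-\E F|\ge\eps J]\le c^{-1}e^{-cJ}.
\]
\end{lemma}

\begin{proof}
Delete all vertices of the given clades except their roots, which we call \emph{terminals}. There are at most $2J$ terminals. Root the remaining tree anywhere. Generate its states from the root by independent random maps $[r]\to[r]$, one per edge. By \eqref{eq:doeblin}, each map can be chosen to be constant with probability at least $\gamma$. Generate each clade from the state of its terminal and further independent randomness.

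Fix integers $u,L$, chosen below. By adjusting $c$ we may assume $J\ge L$. Repeatedly cut off a lowest vertex whose remaining subtree contains at least $L$ terminals, together with that subtree. With the final remainder, this gives $N\le3J/L$ pieces, each containing at most $3L$ terminals.

Now reset the state of the top vertex of every piece to $1$, and generate the piece and its clades with the same randomness as before. Let $\tilde F$ be the resulting value of $F$. Let $Z$ count the terminals for which no map on the path from the top of their piece is constant. The other terminals keep their states, so $|F-\tilde F|\le2Z$. Also
\[
\E Z\le3\cdot2^uN+2J(1-\gamma)^u\le\eps J/8,
\]
if first $u$ and then $L$ are large enough. Hence
\[
|F-\E F|\le|\tilde F-\E\tilde F|+2|Z-\E Z|+\eps J/2 .
\]
Both $\tilde F$ and $Z$ are functions of $N$ independent inputs, one per piece, and each input changes them by at most $6L$. McDiarmid's inequality completes the proof.
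\end{proof}

\section{Constructing the statistics from data}

In this section and the next, $g<g^*$.

\subsection{Ancestral estimators}

A good linear estimator must balance subtrees whose variances are unknown. We estimate these variances with fresh sites at each level. Since the batches can shrink geometrically with depth, $O(\log n)$ sites suffice in total.

Let $\ell\ge3$ be a constant chosen below, and put
\[
H=\lceil\log_2n\rceil,\qquad p_j=12\cdot2^{-j}\log(n/\nu)+3\ell+1 .
\]
A \emph{training set} $S$ is a sequence of $m$ sites, divided into consecutive batches $I_0,\dots,I_H$ of sizes $\lceil Cp_j\rceil$, where $C\ge1$ is a large constant. Thus $\log(n/\nu)\le m=O(\log(n/\nu))$. Let $\|X\|_j$ be the root mean square of $X$ over $I_j$, replaced by $1$ if it is zero.

For a rooted binary tree $A$, define $Y_j(A)$ for $j=H+1,\dots,1$ as follows.
\begin{enumerate}
\item[(1)] If $j=H+1$, or if $A$ has a leaf within $\ell$ steps of its root, let $Y_j(A)=\sigma_a$. Here $a$ is the leaf fewest steps from the root, with ties broken by label.
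\item[(2)] Otherwise let $Y_j(A)=\sum_{A'}Y_{j+1}(A')/\|Y_{j+1}(A')\|_j$, where the sum is over the $2^\ell$ subclades rooted $\ell$ steps below $\rho_A$.
\end{enumerate}
Set $X_A=\sigma_a$ if $A$ is a single leaf $a$, and $X_A=Y_1(A)/\|Y_1(A)\|_0$ otherwise. For any $S$, this is a linear statistic on $A$ whose coefficients depend only on $A$ and $S$. Norms and signals always refer to a new site, with these coefficients held fixed.

\begin{lemma}[Ancestral estimators]\label{lem:probes}
There is a constant $x_0\in(0,1)$ such that, if $S$ consists of independent sites from $T\in\Y_{f,g}$, then with probability at least $1-\nu/(4n)$ every clade $A$ of $T$ satisfies
\begin{equation}\label{eq:good}
\|X_A\|^2\le2,\qquad b(X_A)\ge x_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_*=\min_y\pi_y$ and $\kappa^2=\max\{2/\gamma,2/\pi_*\}$. Since $e^{2g}<2$, we can choose $\ell\ge3$ with $4\kappa^4(e^{2g}/2)^\ell\le1/2$. Put $x=e^{-g\ell}/\sqrt2$, and call a nonzero linear statistic $Y$ \emph{strong} if $b(Y)\ge x\|Y\|$. We prove the following by downward induction on $j$.
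\begin{quote}
If $|A|\le2^{H+1-j}$ then, conditionally on any values of the states at $\rho_A$ in the training sites, $Y_j(A)$ is strong except with probability $e^{-p_j}$.
\end{quote}
In case (1) of the construction, $Y_j(A)$ is always strong, because for $j=H+1$ the clade is a single leaf. Consider case (2).

At most one subclade $A'$ has more than $|A|/2$ leaves, and the induction hypothesis applies to the others. Given the training states at all the vertices $\rho_{A'}$, the statistics $Y_{j+1}(A')$ are independent. So three or more of those other statistics fail to be strong with probability at most
\[
2^{3\ell}e^{-3p_{j+1}}\le\tfrac12e^{-2p_{j+1}}\le\tfrac12e^{-p_j}.
\]
Outside this event, at least $2^\ell-3\ge2^{\ell-1}$ of the $Y_{j+1}(A')$ are strong.

The coefficients of $Y_{j+1}(A')$ do not depend on $I_j$. Given the state at $\rho_A$, the law of the states in $A'$ has density between $\gamma$ and $1/\pi_*$ with respect to its unconditional law, by \eqref{eq:doeblin}. So, on each site of $I_j$, the variable $Y_{j+1}(A')^2/\|Y_{j+1}(A')\|^2$ has conditional mean in $[\gamma,1/\pi_*]$. It has an exponential tail by Lemma~\ref{lem:subg}. By Bernstein's inequality, all the summands $Z_{A'}$ of $Y_j(A)$ satisfy $1/\kappa\le\|Z_{A'}\|\le\kappa$, except with probability $2^{\ell+1}e^{-c|I_j|}\le\frac12e^{-p_j}$.

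Suppose that both favorable events occur, and let $W=\sum_{A'}b(Z_{A'})\ge2^{\ell-1}x/\kappa$. Then $b(Y_j(A))\ge e^{-g\ell}W$. The residuals $Z_{A'}-b(Z_{A'})\sigma_{\rho_{A'}}$ have norm at most $\kappa$. They are orthogonal to each other and to all the $\sigma_{\rho_{A'}}$. Hence $\|Y_j(A)\|^2\le W^2+2^\ell\kappa^2$, and
\[
\frac{\|Y_j(A)\|^2}{b(Y_j(A))^2}\le e^{2g\ell}+4\kappa^4\Big(\frac{e^{2g}}2\Big)^{\ell}x^{-2}\le x^{-2}.
\]
This completes the induction.

The case $j=1$ covers all clades. Bernstein's inequality on $I_0$ gives $\|X_A\|^2\in[1/2,2]$ except with probability $e^{-p_1}$. So \eqref{eq:good} holds for all clades with $x_0=x/\sqrt2$, except with probability $8ne^{-p_1}\le\nu/(4n)$.
\end{proof}

\subsection{Comparing two trees}

We fix constants in the following order. Let
\[
K_1=32C_4,\qquad x_1=\frac{x_0^2e^{-2g}}{2\sqrt{K_1}},\qquad G=2g+\log\frac{\sqrt{K_1}}{x_1}.
\]
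Let $R,C_0$ be given by Lemma~\ref{lem:comb} for $f,G$. Choose $\eps>0$ so that $6\eps\le x_0^2e^{-2g}/2$, and so that $|e^{-u}-e^{-v}|\le6\eps$ and $\min\{u,v\}\le R$ imply $|u-v|\le f/4$. Finally let $K=C_4K_1^2/\eps$.

A \emph{pair} consists of two clades $A,B$ that are equal or disjoint. Given a training set, let $h_{A,B}$ be the product $X_AX_B$ truncated to $[-K,K]$. On any tree in $\Y_{f,g}$,
\begin{align}
\E h_{A,A}\le4\quad&\Longrightarrow\quad\|X_A\|^2\le K_1,\label{eq:pz}\\
\|X_A\|^2,\|X_B\|^2\le K_1\quad&\Longrightarrow\quad|\E h_{A,B}-\E X_AX_B|\le\eps.\label{eq:clip}
\end{align}
For \eqref{eq:pz}, the Paley--Zygmund inequality and Lemma~\ref{lem:subg} give $\P[X_A^2\ge\|X_A\|^2/2]\ge1/(4C_4)$. So $\min\{\|X_A\|^2/2,K\}\le16C_4<K$. For \eqref{eq:clip}, the truncation error is at most $\E(X_AX_B)^2/K\le C_4K_1^2/K$.

\begin{definition}[Fit]
A real function $\Gamma$ on the pairs of a topology $T$ \emph{fits} $T$ if $\Gamma(A,A)\le3$ for all $A$, and there are edge lengths in $[f,g]$, with metric $d$, and numbers $b_A\in[x_0,2]$ such that
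\[
|\Gamma(A,B)-b_Ab_Be^{-d(\rho_A,\rho_B)}|\le2\eps\quad\text{for all disjoint }A,B.
\]
\end{definition}

After taking logarithms, this is a linear feasibility problem.

\begin{lemma}[Witnesses]\label{lem:compare}
Fix any training set. Suppose that $\Gamma$ fits $T$, and let $T^*\in\Y_{f,g}$, with expectation $\E^*$. Call a pair $A,B$ of clades common to $T$ and $T^*$ a \emph{witness} if $|\Gamma(A,B)-\E^*h_{A,B}|>3\eps$. Then there is a family of at least $\Delta(T,T^*)/(2C_0)$ witnesses, no two of which share a leaf.
\end{lemma}

\begin{proof}
Assume that the topologies differ. The \emph{parts} of a maximal common clade are its two child clades, or the clade itself if it is a leaf. Distinct parts are disjoint common clades. Take a maximal family of disjoint witnesses formed by parts, and let $J'$ be its size. Call a maximal common clade \emph{bad} if one of its parts is used in this family, and \emph{good} otherwise. At most $2J'$ clades are bad, and no witness is formed by parts of good clades.

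Let $d,b_A$ be as in the definition of fit. Let $d^*$ be the metric of $T^*$, and let $b_A^*$ be the signal of $X_A$ on $T^*$. If $P$ is a part of a good clade, then $\E^*h_{P,P}\le3+3\eps\le4$. By \eqref{eq:pz}, $\E^*X_P^2\le K_1$, and so $b_P^*\le\sqrt{K_1}$. For two distinct such parts, \eqref{eq:cov} and \eqref{eq:clip} give
\begin{equation}\label{eq:six}
\big|b_P^*b_{P'}^*e^{-d^*(\rho_P,\rho_{P'})}-b_Pb_{P'}e^{-d(\rho_P,\rho_{P'})}\big|\le\eps+3\eps+2\eps=6\eps .
\end{equation}
Apply this to the two parts of one good clade. It gives $b_P^*b_{P'}^*\ge x_0^2e^{-2g}/2$, and hence $b_P^*\ge x_1$. If a good clade is a leaf $P$, then $b_P^*=1$. In all cases $b_P,b_P^*\in[x_1,\sqrt{K_1}]$.

Contract the maximal common clades as in Lemma~\ref{lem:contract}. For each good clade $A$ choose one part $P$. In the contraction of $T$, lengthen the pendant edge of $A$ by $d(\rho_A,\rho_P)+\log(\sqrt{K_1}/b_P)$. Do the same in the contraction of $T^*$, using $d^*$ and $b_P^*$. All edge lengths now lie in $[f,G]$. If $\tilde d,\tilde d^*$ are the new metrics, then \eqref{eq:six} says that
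\[
K_1\big|e^{-\tilde d^*(A,B)}-e^{-\tilde d(A,B)}\big|\le6\eps\quad\text{for distinct good }A,B.
\]
By the choice of $\eps$, condition \eqref{eq:local} holds. Lemmas~\ref{lem:contract} and~\ref{lem:comb} give $\Delta(T,T^*)\le2C_0J'$.
\end{proof}

\section{Tree reconstruction}

\subsection{The algorithm}

Given a topology $T$ and a training set $S$, a \emph{test} is a statistic
\[
\psi=\frac1J\sum_{j=1}^J\pm h_{A_j,B_j},
\]
with fixed signs, where the $(A_j,B_j)$ are pairs of $T$, no two of which share a leaf. There are at most $(32n^2)^J$ tests. By Lemma~\ref{lem:conc}, there are constants $c_1\in(0,1]$ and $J_0$ such that, for $J\ge J_0$, every test satisfies
\begin{equation}\label{eq:test}
\P[|\psi-\E\psi|>\eps]\le e^{-2c_1J}
\end{equation}
on every phylogeny in $\Y_{f,g}$ containing its clades.

Let $\Lambda=\Theta+\log(1/\nu)$ and let $C_2$ be a large constant. Discarding sites if necessary, set
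\[
k=2\lceil C_2\Lambda m/\nu\rceil,\qquad M=\nu k/4,\qquad t=\lceil10m/c_1\rceil,\qquad\delta=\eps/(4K),
\]
and $J=\max\{J_0,\lceil c_1^{-1}\log(ek/m)\rceil\}$. Since $\Lambda\le2/\nu$, we have $J=O(\log(2/\nu))$. For $C_2$ large,
\begin{equation}\label{eq:M}
2t\Theta\le\delta M<M/4 .
\end{equation}

A \emph{proposal} $(T,S,U)$ consists of a topology $T$, a set $S$ of $m$ sites from the first half of the data, and a set $U$ of sites from the second half. The set $S$, in its natural order, is the training set. Write $\E_U$ for the average over $U$. The algorithm is as follows.
\begin{enumerate}
\item[(1)] (\emph{Acceptance}) Accept each proposal such that:
\begin{enumerate}
\item[(a)] $|U|\ge M$;
\item[(b)] the function $\Gamma(A,B)=\E_Uh_{A,B}$ fits $T$;
\item[(c)] for every test $\psi$, at most $t$ sites of $U$ have $|\psi-\E_U\psi|>2\eps$.
\end{enumerate}
The accepted topologies form the list in Theorem~\ref{thm:main}(1).
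\item[(2)] (\emph{Selection}) Go through the accepted proposals in order of nonincreasing $|U|$. Keep a proposal if its set $U$ meets each previously kept set in fewer than $|U|/2$ sites. Return the topologies of the kept proposals.
\end{enumerate}

\subsection{Analysis of the algorithm}

Let $U_\theta$ be the set of sites of the second half generated on $T_\theta$. Let $S_\theta$ consist of the first $m$ such sites of the first half.

\begin{lemma}[Typical data]\label{lem:event}
With probability at least $1-1/n$, the following hold for all $\theta$.
\begin{enumerate}
\item[(E1)] $|U_\theta|\ge M$, the set $S_\theta$ exists, and its estimators satisfy \eqref{eq:good} on $T_\theta$.
\item[(E2)] For every $S$ and every pair of $T_\theta$, $|\E_{U_\theta}h_{A,B}-\E_\theta h_{A,B}|\le\eps$.
\item[(E3)] For every $S$ and every test $\psi$ of $T_\theta$, at most $t$ sites of $U_\theta$ have $|\psi-\E_\theta\psi|>\eps$.
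\end{enumerate}
\end{lemma}

\begin{proof}
Each half contains at least $M\ge m$ sites of each component, except with probability $2\Theta e^{-\nu k/16}\le1/(4n)$. By Lemma~\ref{lem:probes}, the rest of (E1) fails with probability at most $1/(4n)$.

Condition on the first half and on the components of all sites, with $|U_\theta|\ge M$ for all $\theta$. There are at most $(ek/m)^m$ choices of $S$. Recall that $\Theta\le e^m$ and $n\le e^m$. By Hoeffding's inequality, (E2) fails with probability at most
\[
\Theta\,(ek/m)^m\cdot16n^2\cdot2e^{-\eps^2M/(2K^2)}.
\]
This is at most $1/(4n)$ for $C_2$ large, because $M\ge C_2\Lambda m/2$ and $\log(ek/m)\le(\log(4eC_2)+2)\Lambda$.

By \eqref{eq:test}, a given test violates (E3) with probability at most
\[
(ek/t)^te^{-2c_1Jt}\le e^{-c_1Jt}\le e^{-10mJ}.
\]
The number of triples $(\theta,S,\psi)$ is at most $e^m\cdot e^{mJ}\cdot(32n^2)^J\le e^{7mJ}$. So (E3) fails with probability at most $e^{-3mJ}\le1/(4n)$.
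\end{proof}

Assume (E1)--(E3) for the rest of this section.

\begin{lemma}[True proposals]\label{lem:true}
Each $(T_\theta,S_\theta,U_\theta)$ is accepted.
\end{lemma}

\begin{proof}
Condition (a) is in (E1). For (b), use the true edge lengths and $b_A=b(X_A)$, together with \eqref{eq:cov}, \eqref{eq:good}, \eqref{eq:clip} and (E2). By (E2), $|\E_{U_\theta}\psi-\E_\theta\psi|\le\eps$ for every test, so (E3) gives (c).
\end{proof}

\begin{lemma}[Accepted proposals]\label{lem:near}
If $(T,S,U)$ is accepted and $|U\cap U_\theta|>2t$, then $\Delta(T,T_\theta)\le2C_0J$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:compare} provides $J$ disjoint witnesses. Choosing their signs suitably gives a test $\psi$ with $\E_U\psi-\E_\theta\psi>3\eps$. Its clades are common, so it is a test of both $T$ and $T_\theta$. By (c) and (E3), some site of $U\cap U_\theta$ has both $|\psi-\E_U\psi|\le2\eps$ and $|\psi-\E_\theta\psi|\le\eps$. This is a contradiction.
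\end{proof}

\begin{lemma}[Exact selection]\label{lem:exact}
If the true trees are pairwise at distance more than $4C_0J$, the algorithm keeps exactly one proposal per component, and its topology is that of the component.
\end{lemma}

\begin{proof}
Let $(T,S,U)$ be accepted. By \eqref{eq:M}, some $\theta$ has $|U\cap U_\theta|>2t$. By Lemma~\ref{lem:near} and the triangle inequality, this $\theta$ is unique. Call it the \emph{type} of the proposal. Then $|U\setminus U_\theta|\le2t\Theta\le\delta M$. Consequently, sets of different types share at most $2\delta M<M/2$ sites, and the first proposal of each type is kept.

Let $(T,S,U)$ be the first proposal of type $\theta$. By Lemma~\ref{lem:true} it exists and $|U|\ge|U_\theta|$. Hence
\[
|U_\theta\setminus U|\le|U\setminus U_\theta|\le\delta M .
\]
Every later set $U'$ of type $\theta$ has $|U'\setminus U|\le2\delta M<|U'|/2$, so it is discarded.

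The set $U\cap U_\theta$ makes up at least a fraction $1-\delta$ of both $U$ and $U_\theta$. Therefore $|\E_Uh_{A,B}-\E_{U_\theta}h_{A,B}|\le4K\delta=\eps$ for every pair. With (E2), this gives $|\E_Uh_{A,B}-\E_\theta h_{A,B}|\le2\eps$ for every pair of common clades. So there is no witness, and $\Delta(T,T_\theta)=0$ by Lemma~\ref{lem:compare}.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The values of $k$ and $2C_0J$ are within the stated bounds. Work on the event of Lemma~\ref{lem:event}. By \eqref{eq:M}, every accepted $U$ has more than $2t$ sites in some $U_\theta$. So part (1) follows from Lemmas~\ref{lem:true} and~\ref{lem:near}. Part (2) is Lemma~\ref{lem:exact}.
\end{proof}

For the running time we use the following single-tree result.

\begin{claim}[Roch \cite{Roc11}; see \cite{DMR11} for the symmetric two-state model]
Fix $Q$ and $0<\eta\le f\le g<g^*$. There is a polynomial-time algorithm that recovers, with probability $1-o(1)$ and from $m_0=O(\log n)$ sites, the topology of any $T\in\Y_{f,g}$ whose lengths are multiples of $\eta$.
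\end{claim}

(The trees in \cite{Roc11} have a root of degree two. One is obtained by halving an edge and replacing $f,\eta$ by $f/2,\eta/2$.)

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Take $\lceil2m_0/\nu\rceil$ additional sites, with $m_0\ge\log n$. Run the algorithm of the claim on every subset of $m_0$ of them, stopping it at its time bound. There are $n^{O(1)}$ subsets. With probability $1-o(1)$, each component supplies at least $m_0$ of these sites, and the run on the first $m_0$ of them returns its topology.

Now restrict the proposals to the topologies so obtained. The analysis is unchanged, since it requires only that the proposals of Lemma~\ref{lem:true} be available. There are at most $2^k=n^{O(1)}$ choices of $(S,U)$. Each proposal has $n^{O(J)}=n^{O(1)}$ tests. The estimators are computed by dynamic programming over $(A,j)$, and condition (b) is a linear program. (As usual, we ignore numerical precision.)
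\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allg}]
Here constants may depend on all the fixed parameters. Let $q_\theta(a,b)=\E_\theta[\sigma_a\sigma_b]=e^{-d_\theta(a,b)}$, where $d_\theta$ is the metric of $T_\theta$. Take $R,C_0$ from Lemma~\ref{lem:comb} with $G=g$, and put $L=\lceil2C_0/\beta\rceil$. Choose $\zeta>0$ so that $|e^{-u}-e^{-v}|<\zeta$ and $\min\{u,v\}\le R+2Lg$ imply $|u-v|\le f/8$.

Fix $\theta\ne\theta'$. Let $Y$ be the set of leaves $a$ for which some $b$ has $|q_\theta(a,b)-q_{\theta'}(a,b)|\ge\zeta$. Call a maximal common clade of $T_\theta,T_{\theta'}$ bad if it meets $Y$ or has more than $L$ leaves. For two other maximal common clades $A,B$, choose leaves $a,a'$ in different children of $A$ (with $a=a'$ if $A$ is a leaf), and choose $b,b'$ in $B$ similarly. In either tree,
\[
2d(\rho_A,\rho_B)=d(a,b)+d(a',b')-d(a,a')-d(b,b').
\]
If $d(\rho_A,\rho_B)\le R$ in one of the trees, the four leaf distances there are at most $R+2Lg$. So each agrees in the two trees to within $f/8$, and \eqref{eq:local} holds for the contracted trees. Hence $\beta n\le C_0(n/L+|Y|)$, which gives $|Y|\ge\beta n/(2C_0)$.

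Let $\Upsilon$ be the set of pairs of distinct leaves for which the average of $\sigma_a\sigma_b$ over the first half of the sites is at least $\nu\zeta/2$. With probability $1-o(1)$, all these averages are within $\nu\zeta/4$ of $\sum_\theta\nu_\theta q_\theta(a,b)$. Then $\Upsilon$ contains every pair with $\max_\theta q_\theta\ge\zeta$, and only pairs with $\max_\theta q_\theta\ge\nu\zeta/4$. The second property shows that $\Upsilon$ is a graph of bounded degree. The first shows that the vectors $\mu_\theta=(q_\theta(a,b))_{(a,b)\in\Upsilon}$ satisfy
\[
|\mu_\theta-\mu_{\theta'}|^2\ge\alpha n,\qquad\text{where }\alpha=\zeta^2\beta/(4C_0).
\]

For a site $i$ of the second half, with component $\theta_i$, let $\Phi_i=(\sigma_a^i\sigma_b^i)_{(a,b)\in\Upsilon}$. Split $\Upsilon$ into boundedly many matchings and apply Lemma~\ref{lem:conc} to each. For any fixed $v$ with entries bounded by $\max_xz_x^2$, this gives $|\langle\Phi_i-\mu_{\theta_i},v\rangle|\le\alpha n/20$ except with probability $Ce^{-cn}$. Use this twice and take a union bound. With probability $1-o(1)$,
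\[
|\langle\Phi_i,\Phi_l\rangle-\langle\mu_{\theta_i},\mu_{\theta_l}\rangle|\le\alpha n/10\qquad\text{for all }i\ne l,
\]
and every component has at least two sites in the second half.

Group $i$ with $j$ if $|\langle\Phi_i-\Phi_j,\Phi_l\rangle|\le\alpha n/5$ for all $l\notin\{i,j\}$. This holds when $\theta_i=\theta_j$. Otherwise, one of $\langle\mu_{\theta_i}-\mu_{\theta_j},\mu_{\theta_i}\rangle$ and $\langle\mu_{\theta_i}-\mu_{\theta_j},\mu_{\theta_j}\rangle$ has absolute value at least $\alpha n/2$. Another site $l$ of the corresponding component then violates the condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
By Lemma~\ref{lem:probes}, some training set satisfies \eqref{eq:good} on $T$. For this set, the expectations of the $h_{A,B}$ on $T$ fit $T$. By Lemma~\ref{lem:compare}, there is a signed average of at least $\Delta(T,T')/(2C_0)$ disjoint witnesses whose means on $T$ and $T'$ differ by more than $3\eps$. Apply Lemma~\ref{lem:conc} on both trees.
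\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Both parts are counting arguments of a standard kind. Give every edge length $g$.

(1) Fix $T_2$, and give $T_1$ weight $\nu$. Draw $T_1$ uniformly among the topologies at distance at least $n/4$ from $T_2$. For large $n$ there are at least $(2n-5)!!-(2n^3)^{n/4}\ge n^{n/2}$ of them. Reveal $T_2$ and the component of each site, and let $k_0=\log n/(4\log r)$. If at most $k_0$ sites come from $T_1$, these sites take at most $r^{nk_0}=n^{n/4}$ values, so any method succeeds with probability at most $n^{-n/4}$. More than $k_0$ sites come from $T_1$ with probability at most $\nu k/k_0$. The bound follows.

(2) For large $s$ we have $(2s-5)!!/(2s^3)^{s/4}>r^s$. So we can greedily choose $r^s+1$ topologies on $s$ leaves that are pairwise at distance at least $s/4$. Their leaf distributions $P_i$ are linearly dependent. This gives probability vectors $\alpha,\alpha'$ with disjoint supports and $\sum_i\alpha_iP_i=\sum_i\alpha_i'P_i$. Let $i_1$ maximize $\alpha$, let $i_2$ maximize $\alpha'$, and let $u$ be uniform on the remaining indices.

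The weight vectors $(\alpha+u)/2$ and $(\alpha'+u)/2$ define the same distribution. Each has $\Theta=r^s$ components, of weight at least $\nu=r^{-s}/2$. Only the first contains tree $i_1$. For $n>s$, replace leaf $1$ in every tree by the same clade with $n-s+1$ leaves. This applies a common Markov kernel to all the $P_i$ and does not decrease distances.
\end{proof}

\section{Concluding remarks}

Two gaps remain.
\begin{itemize}
\item For continuous branch lengths, Theorem~\ref{thm:main} gives the optimal sequence length, but we do not prove a polynomial running time. The discretization enters Theorem~\ref{thm:time} only through the quoted single-tree algorithm. Any polynomial-time single-tree algorithm using $O(\log n)$ sites can take its place. The exponent of the running time depends on $\Theta$ and $\nu$.
\item When $\Theta$ and $1/\nu$ grow, with $1/\nu\le n^{O(1)}$, our upper bound exceeds $\nu^{-1}\log n$ by a factor of order $\Theta+\log(1/\nu)$. We do not know whether this factor is needed.
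\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AS01} B. L. Allen and M. Steel. Subtree transfer operations and their induced metrics on evolutionary trees. \emph{Ann. Comb.} 5 (2001).
\bibitem{APRS11} E. S. Allman, S. Petrovi\'c, J. A. Rhodes and S. Sullivant. Identifiability of two-tree mixtures for group-based models. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 8 (2011).
\bibitem{ABM18} H. Ashtiani, S. Ben-David and A. Mehrabian. Sample-efficient learning of mixtures. \emph{Proc. AAAI} (2018).
\bibitem{DMR11} C. Daskalakis, E. Mossel and S. Roch. Evolutionary trees and the Ising model on the Bethe lattice: a proof of Steel's conjecture. \emph{Probab. Theory Related Fields} 149 (2011).
\bibitem{KS25} B. Kagy and S. Sullivant. Identifiability of large phylogenetic mixtures for many phylogenetic model structures. arXiv:2508.05832.
\bibitem{MS07} F. A. Matsen and M. Steel. Phylogenetic mixtures on a single tree can mimic a tree of another topology. \emph{Syst. Biol.} 56 (2007).
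\bibitem{MHR13} R. Mihaescu, C. Hill and S. Rao. Fast phylogeny reconstruction through learning of ancestral sequences. \emph{Algorithmica} 66 (2013).
\bibitem{Mos04} E. Mossel. Phase transitions in phylogeny. \emph{Trans. Amer. Math. Soc.} 356 (2004).
\bibitem{MP03} E. Mossel and Y. Peres. Information flow on trees. \emph{Ann. Appl. Probab.} 13 (2003).
\bibitem{MR12} E. Mossel and S. Roch. Phylogenetic mixtures: Concentration of measure in the large-tree limit. \emph{Ann. Appl. Probab.} 22 (2012), 2429--2459.
\bibitem{MR13} E. Mossel and S. Roch. Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies. \emph{J. Math. Biol.} 67 (2013).
\bibitem{MRS13} E. Mossel, S. Roch and A. Sly. Robust estimation of latent tree graphical models: Inferring hidden states with inexact parameters. \emph{IEEE Trans. Inform. Theory} 59 (2013).
\bibitem{PR11} Y. Peres and S. Roch. Reconstruction on trees: Exponential moment bounds for linear estimators. \emph{Electron. Commun. Probab.} 16 (2011).
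\bibitem{RS12} J. A. Rhodes and S. Sullivant. Identifiability of large phylogenetic mixture models. \emph{Bull. Math. Biol.} 74 (2012).
\bibitem{Roc11} S. Roch. Phase transition in distance-based phylogeny reconstruction. arXiv:1108.5781. Announced in \emph{Science} 327 (2010).
\bibitem{RS17} S. Roch and A. Sly. Phase transition in the sample complexity of likelihood-based phylogeny inference. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{SS06} M. A. Steel and L. A. Sz\'ekely. On the variational distance of two trees. \emph{Ann. Appl. Probab.} 16 (2006).
\bibitem{SV07} D. \v{S}tefankovi\v{c} and E. Vigoda. Phylogeny of mixture models: Robustness of maximum likelihood and non-identifiable distributions. \emph{J. Comput. Biol.} 14 (2007).
\bibitem{SCV18} J. Steinhardt, M. Charikar and G. Valiant. Resilience: A criterion for learning in the presence of arbitrary outliers. \emph{Proc. ITCS} (2018).
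\end{thebibliography}

\end{document}
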